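\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title[The norm of the Leray transform]{The norm of the Leray transform: model hypersurfaces and log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrett and Edholm showed that the Leray transform of the hypersurface $\im\zeta_2=|\zeta_1|^\gamma$ is a projection of norm $\gamma/(2\sqrt{\gamma-1})$ with respect to the Leray-Levi measure. A short, self-contained proof is given here. At each frequency the transform is a rank-one projection built from two complementary powers of a gamma density, and the sharp bound is the midpoint inequality for one concave function. The same calculation gives the weighted boundedness, spectral and high-frequency theorems.
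\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

This article concerns the $L^2$-theory of the Leray transform on a family of model hypersurfaces in $\C^2$. Fix $\gamma>1$ and set
\[
M_\gamma:=\{\zeta\in\C^2:\im\zeta_2=|\zeta_1|^\gamma\},\qquad
\Omega_\gamma:=\{z\in\C^2:\im z_2>|z_1|^\gamma\}.
\]
Writing $\zeta_1=\alpha e^{i\theta}$, equip $M_\gamma$ with the measures $\mu_r:=\alpha^r\,d\alpha\,d\theta\,d(\re\zeta_2)$, $r\in\R$. Up to a constant factor, $\sigma:=\mu_{\gamma-1}$ is the Leray-Levi measure of the defining function $|\zeta_1|^\gamma-\im\zeta_2$. The Leray transform of a function $f$ on $M_\gamma$ is
\begin{equation}\label{E:Leray}
\bm Lf(z):=\frac{\gamma^2}{4\pi^2}\int_{M_\gamma}
\frac{f(\zeta)\,\sigma(\zeta)}{\big[\gamma\bar\zeta_1|\zeta_1|^{\gamma-2}(\zeta_1-z_1)+i(\zeta_2-z_2)\big]^2},
\qquad z\in\Omega_\gamma.
\end{equation}
Passing to boundary values turns $\bm L$ into an operator on functions on $M_\gamma$. Our purpose is to give a simpler proof of the following result of Barrett and Edholm \cite{BarEdh}.

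\begin{theorem}\label{T:Norm}
For every $\gamma>1$, the operator $\bm L$ is a bounded projection on $L^2(M_\gamma,\sigma)$, and
\[
\norm{\bm L}_{L^2(M_\gamma,\sigma)}=\frac{\gamma}{2\sqrt{\gamma-1}}.
\]
\end{theorem}

Their results for the other measures $\mu_r$ come out of the same argument. For an integer $k\ge0$, the \emph{sub-Leray operator} $\bm L_k$ is the restriction of $\bm L$ to functions of the form $f(\alpha,\re\zeta_2)e^{ik\theta}$. Put $\ci_k:=(-2k-1,\,(2k+2)(\gamma-1)+1)$.

\begin{theorem}\label{T:Weighted}
Let $\gamma>1$ and $r\in\R$. The following hold in $L^2(M_\gamma,\mu_r)$.
\begin{itemize}
\item[$(a)$] $\bm L_k$ is bounded exactly when $r\in\ci_k$. In that case, with $a=\frac{2k+1+r}{\gamma}$,
\[
\norm{\bm L_k}^2=C_{\mu_r}(\gamma,k):=\frac{\Gamma(a)\,\Gamma(2k+2-a)}{k!^2}\Big(\frac\gamma2\Big)^{2k+2}(\gamma-1)^{a-2k-2}.
\]
\item[$(b)$] $\displaystyle\lim_{k\to\infty}\norm{\bm L_k}=\sqrt{\frac{\gamma}{2\sqrt{\gamma-1}}}$.
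\item[$(c)$] $\bm L$ is bounded exactly when $r\in\ci_0=(-1,2\gamma-1)$, and it is then a projection.
\item[$(d)$] For $r\in\ci_0$, each of $\bm L^*\bm L$, $\bm L\bm L^*$ and $\bm L^*-\bm L$ has an orthogonal basis of eigenfunctions. The eigenvalues are $0$ together with $C_{\mu_r}(\gamma,k)$, $k\ge0$, for the first two operators, and $0$ together with $\pm i\sqrt{C_{\mu_r}(\gamma,k)-1}$, $k\ge0$, for the third. Each spectrum is the closure of the set of eigenvalues.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{T:Norm} has two steps. Let $\gamma^*=\frac{\gamma}{\gamma-1}$, and let $h_k(u)=u^ke^{-u}/k!$ be the gamma density on $(0,\infty)$. A single expansion of the kernel shows that $\bm L$ acts at each frequency as zero or as
\[
g\longmapsto h_k^{1/\gamma}\int_0^\infty g\,h_k^{1/\gamma^*}.
\]
This is a projection because $\int h_k=1$, and its squared norm is $\int h_k^{2/\gamma}\cdot\int h_k^{2/\gamma^*}$. The exponents $2/\gamma$ and $2/\gamma^*$ have midpoint $1$, so the sharp bound follows from the concavity of $\lambda\mapsto\log\big(\lambda\int h_k^\lambda\big)$. That concavity reduces to the comparison $\sum_{j\ge1}(v+j)^{-2}<1/v$.

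We know of two earlier proofs. In \cite[Section 3]{BarEdh}, a Fourier series expansion and a residue computation reduce $\bm L$ to rank-one operators. It is then shown in \cite[Section 4.2]{BarEdh} that $C_\sigma(\gamma,k)$ decreases in $k$. For this, the logarithm of the ratio of consecutive terms is split into two pieces, which are differentiated twice in $2/\gamma$. A further derivative in $k$ leads to a series inequality, whose proof there is due to Yangjit. Edholm and Shelah \cite{EdhShe} start from the formula for $\norm{\bm L_k}$ in \cite{BarEdh}. They obtain the monotonicity, for a range of measures, from a polygamma inequality proved by way of complete monotonicity and the Bernstein-Widder theorem. Both proofs establish more than the norm requires. Here different values of $k$ are never compared, and the monotonicity is neither used nor reproved.

The reduction to rank-one operators is due to Barrett and Edholm, and we only shorten its derivation. The Laplace integral used for this is the familiar device for the Cauchy-Szeg\H{o} kernel of the Siegel half-space. The same quotient of $\Gamma$-functions, written symmetrically in $\gamma$ and $\gamma^*$, appeared earlier in work of Barrett and Lanzani \cite{BarLan} on Reinhardt domains. The concavity statement is also known: it is a special case of a theorem of Fradelizi, Madiman and Wang \cite{FMW}, although we prove it directly. What is new here is the observation that the two factors of each rank-one operator are powers of one density, so that this concavity gives the norm at once.

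Section \ref{S:Analysis} carries out the reduction, and Section \ref{S:Symbol} proves Theorem \ref{T:Norm}. Section \ref{S:Modified} proves Theorem \ref{T:Weighted}. It also recovers, in a few lines, the norm for the preferred measure $\mu_{(\gamma+1)/3}$ found in \cite{EdhShe}. We work throughout with a dense class of test functions, and a brief Appendix confirms that the resulting operator gives the boundary values of \eqref{E:Leray} for all $L^2$ data. The projective duality theory of \cite{BarEdh} is not treated.

\section{Analysis on $M_\gamma$}\label{S:Analysis}

\subsection{Coordinates}

Parametrize $M_\gamma$ by $(t^{1/\gamma}e^{i\theta},\,\gamma s+it)$, with $t\ge0$, $\theta\in[0,2\pi)$ and $s\in\R$. Then
\[
\sigma=dt\,d\theta\,ds,\qquad \mu_r=t^{d}\,\sigma,\qquad\text{where}\quad d:=\frac{r+1}{\gamma}-1.
\]
The reader interested only in Theorem \ref{T:Norm} may take $d=0$.

For $z\in M_\gamma$ and $\epsilon>0$, put $\bm L^\epsilon f(z):=\bm Lf(z_1,z_2+i\gamma\epsilon)$. If $z$ and $\zeta$ have coordinates $(t,\theta,s)$ and $(t',\theta',s')$, then \eqref{E:Leray} becomes
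\begin{equation}\label{E:Leps}
\bm L^\epsilon f(t,\theta,s)=\frac1{4\pi^2}\int \frac{f(t',\theta',s')}{W^2}\,dt'\,d\theta'\,ds',
\end{equation}
where
\[
W:=\epsilon+\frac t\gamma+\frac{t'}{\gamma^*}-t^{1/\gamma}\,(t')^{1/\gamma^*}e^{i(\theta-\theta')}-i(s-s').
\]
Young's inequality gives $\re W\ge\epsilon$.

\subsection{Fourier expansion}

Take Fourier transforms in $\theta$ and $s$, and rescale $t$. That is, for $k\in\Z$, $\xi\ne0$ and $u>0$, set
\[
f_{k,\xi}(u):=\int_\R\int_0^{2\pi}f\big(u/|\xi|,\theta,s\big)\,e^{-ik\theta-i\xi s}\,d\theta\,ds.
\]
Write $\norm{g}_d^2:=\int_0^\infty|g(u)|^2u^d\,du$. The inversion and Plancherel formulas read
\begin{align}
f(t,\theta,s)&=\frac1{4\pi^2}\sum_{k\in\Z}\int_\R f_{k,\xi}(|\xi|t)\,e^{ik\theta+i\xi s}\,d\xi,\label{E:Inversion}\\
\norm f_{\mu_r}^2&=\frac1{4\pi^2}\sum_{k\in\Z}\int_\R\norm{f_{k,\xi}}_d^2\,\frac{d\xi}{|\xi|^{1+d}}.\label{E:Plancherel}
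\end{align}
Let $\cd$ consist of those $f$ for which $(k,\xi,u)\mapsto f_{k,\xi}(u)$ is smooth and compactly supported in $\Z\times(\R\setminus\{0\})\times(0,\infty)$. Such functions are $\sigma$-integrable, and they are dense in every $L^2(M_\gamma,\mu_r)$. For integers $k\ge0$ define
\[
h_k(u):=\frac{u^ke^{-u}}{k!},\qquad
P_kg:=h_k^{1/\gamma}\int_0^\infty g(u)\,h_k(u)^{1/\gamma^*}\,du.
\]

\begin{proposition}\label{P:Diagonal}
For $f\in\cd$, the boundary values $\bm Lf:=\lim_{\epsilon\to0}\bm L^\epsilon f$ exist pointwise. For $k\ge0$ and $\xi>0$,
\begin{equation}\label{E:Diagonal}
(\bm L^\epsilon f)_{k,\xi}=e^{-\epsilon\xi}P_kf_{k,\xi},\qquad (\bm Lf)_{k,\xi}=P_kf_{k,\xi}.
\end{equation}
All other components of $\bm L^\epsilon f$ and $\bm Lf$ vanish.
\end{proposition}

\begin{proof}
Write $W^{-2}=\int_0^\infty\xi e^{-\xi W}d\xi$, and expand $\exp\big(\xi t^{1/\gamma}(t')^{1/\gamma^*}e^{i(\theta-\theta')}\big)$ in its power series:
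\[
\frac1{W^2}=\sum_{k=0}^\infty\int_0^\infty \xi e^{-\epsilon\xi}\,h_k(\xi t)^{1/\gamma}\,h_k(\xi t')^{1/\gamma^*}\,e^{ik(\theta-\theta')+i\xi(s-s')}\,d\xi.
\]
Taking absolute values inside amounts to setting $\theta=\theta'$ and $s=s'$, which gives a total of at most $\epsilon^{-2}$. We may therefore insert this expansion in \eqref{E:Leps} and apply Fubini's theorem. With $u=\xi t'$, the result is
\[
\bm L^\epsilon f(t,\theta,s)=\frac1{4\pi^2}\sum_{k=0}^\infty\int_0^\infty e^{-\epsilon\xi}\,(P_kf_{k,\xi})(\xi t)\,e^{ik\theta+i\xi s}\,d\xi.
\]
Only a compact set of $(k,\xi)$ contributes, so we may let $\epsilon\to0$. Now compare with \eqref{E:Inversion}.
\end{proof}

After a change of variables, \eqref{E:Diagonal} is the formula of \cite[Section 3.4]{BarEdh}, so our boundary operator is the one studied there. We call $\bm L$ or $\bm L_k$ \emph{bounded} if it extends continuously from its domain in $\cd$, and we keep the same name for the extension.

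\subsection{Norms of the sub-Leray operators}

Set
\[
x:=\frac2\gamma,\qquad y:=\frac2{\gamma^*},\qquad\text{so that}\qquad x+y=2,\qquad \frac1{\sqrt{xy}}=\frac{\gamma}{2\sqrt{\gamma-1}},
\]
and define
\begin{equation}\label{E:Ck}
C_k:=\int_0^\infty h_k^{x}\,u^d\,du\cdot\int_0^\infty h_k^{y}\,u^{-d}\,du\ \in(0,\infty].
\end{equation}

\begin{proposition}\label{P:Norms}
In $L^2(M_\gamma,\mu_r)$ we have $\norm{\bm L_k}^2=C_k$ and $\norm{\bm L}^2=\sup_kC_k$, where the value $\infty$ means that the operator is unbounded. If $\bm L$ is bounded, then it is a projection.
\end{proposition}

\begin{proof}
By the Cauchy-Schwarz inequality and its converse, the supremum of $\norm{P_kg}_d^2/\norm g_d^2$ over nonzero $g\in C_c^\infty(0,\infty)$ is $\Vert h_k^{1/\gamma}\Vert_d^2\,\Vert h_k^{1/\gamma^*}\Vert_{-d}^2=C_k$. The upper bounds now follow from \eqref{E:Plancherel} and \eqref{E:Diagonal}. For the lower bounds, take $f_{k,\xi}=\varphi(\xi)g$ with nonzero $\varphi,g\in C_c^\infty(0,\infty)$, and $f_{j,\xi}=0$ for $j\neq k$. Then $\norm{\bm Lf}_{\mu_r}/\norm f_{\mu_r}=\norm{P_kg}_d/\norm g_d$.

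If $\bm L$ is bounded, its description in Proposition \ref{P:Diagonal} extends by continuity to all $f$. Since $\int h_k^{1/\gamma}h_k^{1/\gamma^*}=\int h_k=1$, we have $P_k^2=P_k$, and hence $\bm L^2=\bm L$.
\end{proof}

\section{The $\sigma$-symbol function}\label{S:Symbol}

\subsection{A concavity lemma}

For $\lambda>0$ and $b\in\R$, the definition of the $\Gamma$-function gives
\begin{equation}\label{E:Moment}
\int_0^\infty h_k^\lambda\,u^b\,du=\frac{\Gamma(\lambda k+1+b)}{k!^{\lambda}\,\lambda^{\lambda k+1+b}}
\end{equation}
when $\lambda k+1+b>0$. Otherwise the integral diverges. We also use the classical series $(\log\Gamma)''(v)=\sum_{j\ge0}(v+j)^{-2}$, valid for $v>0$; see \cite[Chapter 1]{AAR}.

\begin{lemma}\label{L:Concave}
For each integer $k\ge0$, the function $\Phi_k(\lambda):=\log\big(\lambda\int_0^\infty h_k^\lambda\,du\big)$ is concave on $(0,\infty)$. Moreover, $\Phi_k(1)=0$ and $\Phi_0\equiv0$.
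\end{lemma}

\begin{proof}
By \eqref{E:Moment}, $\Phi_k(\lambda)=\log\Gamma(\lambda k+1)-\lambda k\log\lambda-\lambda\log k!$. This vanishes if $\lambda=1$ or $k=0$. For $k\ge1$,
\[
\Phi_k''(\lambda)=k^2\sum_{j=1}^\infty\frac1{(\lambda k+j)^2}-\frac k\lambda
<k^2\int_{\lambda k}^\infty\frac{dv}{v^2}-\frac k\lambda=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:Norm}}\label{SS:Proof}

For the measure $\sigma$ we have $d=0$. Since $x+y=2$, Lemma \ref{L:Concave} gives
\[
\log(xy\,C_k)=\Phi_k(x)+\Phi_k(y)\le2\Phi_k(1)=0,
\]
with equality when $k=0$. Thus $\sup_kC_k=1/(xy)$. By Proposition \ref{P:Norms}, $\bm L$ is a bounded projection of norm $1/\sqrt{xy}=\gamma/(2\sqrt{\gamma-1})$. \qed

\begin{remark}
The geometric reason for Lemma \ref{L:Concave} is that $h_k$ is log-concave. For any log-concave $h$ on $\R^n$, the function $\lambda\mapsto\lambda^n\int h^\lambda$ is log-concave on $(0,\infty)$. This is \cite[Theorem 2.9]{FMW}, where it is deduced from Pr\'ekopa's theorem and presented as an analogue of an inequality of Borell \cite{Borell}. The proof above does not rely on it. $\lozenge$
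\end{remark}

\section{Other measures and adjoints}\label{S:Modified}

\subsection{Proof of Theorem \ref{T:Weighted}}\label{SS:Weighted}

$(a)$ We have $xk+1+d=a$ and $yk+1-d=2k+2-a$. Both numbers are positive exactly when $r\in\ci_k$. By \eqref{E:Ck} and \eqref{E:Moment}, this is the condition for $C_k$ to be finite, and then
\[
C_k=\frac{\Gamma(a)\,\Gamma(2k+2-a)}{k!^2\,x^{a}\,y^{2k+2-a}}=C_{\mu_r}(\gamma,k).
\]
Now apply Proposition \ref{P:Norms}.

$(b)$ For fixed $\lambda$ and $b$, Stirling's formula and \eqref{E:Moment} give
\[
\int_0^\infty h_k^\lambda\,u^b\,du\sim\lambda^{-1/2}\,(2\pi k)^{(1-\lambda)/2}\,k^b\qquad(k\to\infty).
\]
Multiply the cases $(\lambda,b)=(x,d)$ and $(y,-d)$. The powers of $2\pi k$ and of $k$ cancel, leaving $C_k\to1/\sqrt{xy}$.

$(c)$ If $r\notin\ci_0$, then $C_0=\infty$. If $r\in\ci_0$, then every $C_k$ is finite because $\ci_0\subset\ci_k$, and $\sup_kC_k<\infty$ by $(b)$. Proposition \ref{P:Norms} applies in both cases.

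$(d)$ The operator $P_k$ does not depend on $\xi$. So \eqref{E:Plancherel} and \eqref{E:Diagonal} show that $\bm L$ is unitarily equivalent to $0\oplus\bigoplus_{k\ge0}(I\otimes P_k)$, where $I$ is the identity on $L^2((0,\infty),\xi^{-1-d}d\xi)$. Being a rank-one projection of norm $\sqrt{C_k}$, the operator $P_k$ has the matrix
\[
\begin{pmatrix}1&\sqrt{C_k-1}\\0&0\end{pmatrix}\oplus0
\]
in a suitable orthonormal basis. The assertions can be read off from these $2\times2$ blocks. \qed

\subsection{The preferred measure}

Edholm and Shelah \cite{EdhShe} proved the next result by a long Euler-Maclaurin analysis, which also shows that $C_k$ is increasing for this measure when $\gamma\ne2$. The norm alone follows from the argument of Section \ref{S:Symbol}.

\begin{proposition}
For $r=\frac{\gamma+1}3$, we have $\norm{\bm L}_{L^2(M_\gamma,\mu_r)}^2=\frac{\gamma}{2\sqrt{\gamma-1}}$.
\end{proposition}

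\begin{proof}
Here $d=\frac23(x-1)$ and $-d=\frac23(y-1)$. Put
\[
\Psi_k(\lambda):=\log\Big(\sqrt\lambda\int_0^\infty h_k^\lambda\,u^{2(\lambda-1)/3}\,du\Big),\qquad E(v):=\frac1v+\frac1{6v^2}.
\]
With $m=k+\frac23$, formula \eqref{E:Moment} yields
\[
\Psi_k''(\lambda)=m^2\Big(\sum_{j=0}^\infty\frac1{(\lambda m+j+\frac13)^2}-E(\lambda m)\Big).
\]
This is negative, as one sees by summing the inequality
\[
E(v)-E(v+1)-\frac1{(v+\frac13)^2}=\frac{9v^2+14v+1}{6v^2(v+1)^2(3v+1)^2}>0
\]
over $v=\lambda m+j$, $j\ge0$. Hence $\log(\sqrt{xy}\,C_k)=\Psi_k(x)+\Psi_k(y)\le2\Psi_k(1)=0$. Since $C_k\to1/\sqrt{xy}$, we conclude that $\sup_kC_k=1/\sqrt{xy}$.
\end{proof}

\appendix

\section{Boundary values for $L^2$ data}

\begin{proposition}
Let $r\in\ci_0$ and $f\in L^2(M_\gamma,\mu_r)$. Then \eqref{E:Leray} converges absolutely and defines a holomorphic function on $\Omega_\gamma$. As $\epsilon\to0$, the functions $\bm L^\epsilon f$ converge in $L^2(M_\gamma,\mu_r)$ to the image of $f$ under the bounded operator constructed above.
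\end{proposition}

\begin{proof}
The hypothesis on $r$ says that $-1<d<1$. As the point of evaluation ranges over a compact subset of $\Omega_\gamma$, the quantity $|W|\ge\epsilon$ is bounded below, and $W=t'/\gamma^*+is'+O\big(1+(t')^{1/\gamma^*}\big)$. Hence $|W|\gtrsim1+t'+|s'|$. Moreover,
\[
\int\frac{(t')^{-d}\,dt'\,d\theta'\,ds'}{(1+t'+|s'|)^{4}}=\frac{4\pi}3\int_0^\infty\frac{(t')^{-d}\,dt'}{(1+t')^{3}}<\infty.
\]
By the Cauchy-Schwarz inequality, the integrand of \eqref{E:Leray} has a locally uniform integrable majorant. So the integral is holomorphic, and its value at each point depends continuously on $f\in L^2(M_\gamma,\mu_r)$.

Since $\sup_kC_k<\infty$, approximation from $\cd$ now extends the description of $\bm L^\epsilon f$ in Proposition \ref{P:Diagonal} to every $f$. Dominated convergence in \eqref{E:Plancherel} finishes the proof.
\end{proof}

\begin{thebibliography}{9}

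\bibitem{AAR}
{\sc Andrews, G.~E., Askey, R., and Roy, R.}
\newblock {\em Special functions}, vol.~71 of {\em Encyclopedia of Mathematics and its Applications}.
\newblock Cambridge University Press, Cambridge, 1999.

\bibitem{BarEdh}
{\sc Barrett, D.~E., and Edholm, L.~D.}
\newblock High frequency behavior of the {L}eray transform: model hypersurfaces and projective duality.
\newblock {\em Indiana Univ. Math. J.} (2024). Section numbers refer to arXiv:2111.13954.

\bibitem{BarLan}
{\sc Barrett, D.~E., and Lanzani, L.}
\newblock The spectrum of the {L}eray transform for convex {R}einhardt domains in $\mathbb C^2$.
\newblock {\em J. Funct. Anal. 257}, 9 (2009), 2780--2819.

\bibitem{Borell}
{\sc Borell, C.}
\newblock Complements of {L}yapunov's inequality.
\newblock {\em Math. Ann. 205\/} (1973), 323--331.

\bibitem{EdhShe}
{\sc Edholm, L.~D., and Shelah, Y.}
\newblock The {L}eray transform: distinguished measures, symmetries and polygamma inequalities.
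\newblock {\em J. Funct. Anal. 288\/} (2025), 110746. arXiv:2401.17490.

\bibitem{FMW}
{\sc Fradelizi, M., Madiman, M., and Wang, L.}
\newblock Optimal concentration of information content for log-concave densities.
\newblock In {\em High Dimensional Probability VII}. Birkh\"auser, 2016. arXiv:1508.04093.

\end{thebibliography}

\end{document}
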